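\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathrm{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\title{Generic Subrank by Counting Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subrank of a bilinear map measures how many independent scalar multiplications the map can perform. Derksen, Makam and Zuiddam proved that a generic $n\times n\times n$ tensor has subrank $\sqrt{3n}$ up to an additive constant, and that for tensors of order $k$ the growth rate is $\Theta(n^{1/(k-1)})$. Pielasa, \v{S}afr\'anek and Shatsila then found the exact value for every format. Both lower bounds depend on a construction: a recursive decomposition of tensor space in the first case, and an algorithm that isolates a monomial of a large determinant in the second.

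We give a short proof of the exact formula that needs no such construction. It treats all orders, formats and characteristics at once. We count the linear forms that could annihilate the image of a certain differential, as is done for linear spaces on complete intersections, and find that there are too few of them. The one new ingredient is an elementary bound on the dimension of a set of low-rank matrices with prescribed zeros. The same method gives the decomposition theorem of Derksen, Makam and Zuiddam in a few lines.
\end{abstract}

\section{Introduction}

We give a simple proof of the formula for the \emph{subrank} of a generic tensor. The subrank, which goes back to Strassen's work on matrix multiplication \cite{Str87}, is the size of the largest diagonal tensor that can be extracted from a given tensor by linear maps. Derksen, Makam and Zuiddam \cite{DMZ} determined the growth of its generic value, and Pielasa, \v{S}afr\'anek and Shatsila \cite{PSS} showed that their upper bound gives the exact value.

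The upper bound is a parameter count, and in both papers most of the effort goes into the lower bound. In this paper we show that:
\begin{itemize}
\item the exact lower bound is a parameter count as well;
\item a single argument covers every order $k\ge 3$ and every format;
\item the tensor space decompositions of \cite{DMZ}, which we do not need, follow from the same method and the AM--GM inequality.
\end{itemize}
No result of \cite{DMZ} or \cite{PSS} is assumed.

\subsection{Subrank and generic subrank}

\paragraph{Tensors and slices.}
Let $K$ be an algebraically closed field of any characteristic, let $k\ge3$, and let $n_1,\dots,n_k\ge1$. We write $V=K^{n_1}\otimes\cdots\otimes K^{n_k}$ and regard its elements as arrays indexed by $[n_1]\times\cdots\times[n_k]$. The \emph{$i$-slices} of a tensor $T$ are the arrays obtained by fixing the $i$th index. The dimension of their span is denoted by $\rk_i(T)$, and $(\rk_1(T),\dots,\rk_k(T))$ is the \emph{rank vector} of $T$. Orthogonality of arrays refers to the nondegenerate bilinear form $\langle S,T\rangle=\sum_\alpha S_\alpha T_\alpha$.

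\paragraph{Subrank.}
Let $I_r=\sum_{a=1}^r e_a^{\otimes k}$. The subrank $\Q(T)$ of $T\in V$ is the largest $r$ for which there are matrices $A_i\in\Mat_{r,n_i}$ with
\begin{equation}\label{eq:restrict}
(A_1\otimes\cdots\otimes A_k)\,T=I_r.
\end{equation}
Since $\rk_i(I_r)=r$, every $A_i$ in \eqref{eq:restrict} has rank $r$. In particular $\Q(T)\le\min_i n_i$. We put
\[
\cC_r=\{T\in V:\Q(T)\ge r\}.
\]
If $\Q$ is constant on a nonempty Zariski-open subset of $V$, its value there is the \emph{generic subrank} $\Q(n_1,\dots,n_k)$. The existence of such a subset will come out of the proof.

\paragraph{Facts from algebraic geometry.}
The dimension of a set means the dimension of its Zariski closure. We use two textbook facts, both valid in every characteristic (see, e.g., \cite[\S\S1.9, 4.3, 5.1]{Spr}).
\begin{itemize}
\item[(F1)] Let $f:Y\to Y'$ be a morphism of varieties, not necessarily irreducible. If all nonempty fibers have dimension at most $d$, then $\dim Y\le\dim f(Y)+d$. If they all have dimension at least $d$, then $\dim Y\ge\dim f(Y)+d$.
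\item[(F2)] If a polynomial map from an open subset of an affine space to $V$ has surjective differential at some point, then its image contains a nonempty open subset of $V$.
\end{itemize}

\subsection{Our Results}

\paragraph{(1) A short proof of the generic subrank formula.}
We prove the main theorem of \cite{DMZ} in the sharp form due to \cite{PSS}.

\begin{theorem}\label{thm:main}
For all $k\ge3$ and $n_1,\dots,n_k\ge1$,
\[
\Q(n_1,\dots,n_k)=\min\Bigl\{n_1,\dots,n_k,\ \Bigl\lfloor\bigl(n_1+\cdots+n_k-(k-1)\bigr)^{1/(k-1)}\Bigr\rfloor\Bigr\}.
\]
In particular, $\Q(n,n,n)=\lfloor\sqrt{3n-2}\rfloor$, and $\Q(n,\dots,n)=\Theta(n^{1/(k-1)})$ for fixed $k$.
\end{theorem}

This contains Theorems 1.1--1.6 of \cite{DMZ}. It is the combination of the following upper and lower bounds.

\begin{theorem}\label{thm:upper}
If $1\le r\le\min_i n_i$ and $r^{k-1}>\sum_i n_i-(k-1)$, then $\dim\cC_r<\dim V$.
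\end{theorem}

\begin{theorem}\label{thm:lower}
If $1\le r\le\min_i n_i$ and $r^{k-1}\le\sum_i n_i-(k-1)$, then $\cC_r$ contains a nonempty open subset of $V$.
\end{theorem}

\paragraph{(2) Technical result: low-rank tensors with prescribed zeros.}
Let $\Omega\subseteq[r]^k$ be the set of tuples in which no value occurs more than $k-2$ times. For $k=3$ these are the triples of distinct numbers. Let $\cL\subseteq(K^r)^{\otimes k}$ be the space of tensors that vanish outside $\Omega$.

The complement of $\Omega$ consists of the $r$ constant tuples and the $kr(r-1)$ tuples with exactly one deviating coordinate. By symmetry, every slice of $[r]^k$ therefore contains
\begin{equation}\label{eq:N}
N=|\Omega|/r=r^{k-1}-1-k(r-1)
\end{equation}
elements of $\Omega$. One obvious way to get a tensor $W\in\cL$ with $\rk_i(W)\le\rho$ is to fill in only $\rho$ of its $i$-slices, which gives $\rho N$ parameters. We show that no other way gives more.

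\begin{theorem}\label{thm:count}
For all $i\in[k]$ and $\rho\ge0$, the set $\{W\in\cL:\rk_i(W)=\rho\}$ has dimension at most $\rho N$.
\end{theorem}

\subsection{Technical Overview}

For the upper bound we count the solutions $(A_1,\dots,A_k,T)$ of \eqref{eq:restrict} in two ways.

For the lower bound we follow \cite{DMZ} in applying basis changes to tensors $T$ that have $I_r$ in a corner. We need one $T$ at which this parametrization has surjective differential. An obstruction to surjectivity is a nonzero $W\in\cL$ whose $i$-slices are orthogonal to the last $n_i-r$ of the $i$-slices of $T$, for each $i$.

Let $\rho=\min_i\rk_i(W)$. Being obstructed by $W$ imposes at least $\rho\sum_i(n_i-r)$ independent conditions on $T$, and the hypothesis of Theorem~\ref{thm:lower} says exactly that $\sum_i(n_i-r)\ge N$. By Theorem~\ref{thm:count}, such $W$ depend, up to scaling, on at most $\rho N-1$ parameters. So some $T$ has no obstruction.

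\subsection{Related Work}

The first upper bound on $\Q(n,n,n)$ of order $o(n)$ was $n^{2/3+o(1)}$, from the work of B\"urgisser \cite{Bur} and Strassen \cite{Str91}. Derksen, Makam and Zuiddam \cite{DMZ} proved Theorem~\ref{thm:upper}, and Section~\ref{sec:upper} is a rearrangement of their count. They also reduced the lower bound to a spanning problem by computing a differential. Our Lemma~\ref{lem:criterion} is their criterion \cite[Theorem~3.9]{DMZ}, stated dually and for all orders. They then produced spanning subspaces from base cases, a direct sum operation, several recursions and a blow-up. This gives the generic subrank up to an additive constant for $k=3$, and its order of growth for every $k$.

The closest earlier work is that of Pielasa, \v{S}afr\'anek and Shatsila \cite{PSS}, whose proof of Theorem~\ref{thm:lower} is the only previous one we know. They turn the criterion of \cite{DMZ} into a matrix with repeated variables, and find a monomial that occurs just once in a maximal minor. To do so they group the rows into orbits of $\mathbb Z/r\mathbb Z$, group the orbits into blocks, and run a procedure that crosses out rows and columns. They show that the procedure gets stuck neither within a block nor when choosing the next block. This is done for order three and then carried over to higher orders. We replace all of these steps by two one-step dimension counts, Lemma~\ref{lem:union} and Theorem~\ref{thm:count}, with no induction or algorithm. In exchange, our proof does not say which minor is nonzero.

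The idea of sorting annihilating linear forms by rank and counting each class comes from the theory of Fano schemes. See Debarre and Manivel \cite[\S2]{DM}, who build on Koll\'ar \cite{Kol}. Lemma~\ref{lem:union} is the tensor version of their argument. They also bound the size of each class by expressing all rows of a matrix through a basis of rows. What we add is the observation that in $\cL$ the prescribed zeros cancel the cost of the coefficients in these expressions. This makes the count exact in every format, however unbalanced.

\subsection{Paper Organization}

Section~\ref{sec:upper} contains the upper bound. Section~\ref{sec:lower} derives the lower bound and Theorem~\ref{thm:main} from Theorem~\ref{thm:count}, which is proved in Section~\ref{sec:count}. The main proof ends there. Section~\ref{sec:decomp} applies the method to tensor space decompositions, and Section~\ref{sec:open} lists two questions.

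\section{Upper bound on generic subrank}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $Z$ be the variety of all tuples $(A_1,\dots,A_k,T)$ satisfying \eqref{eq:restrict}. In any such tuple the $A_i$ have rank $r$, so $A_1\otimes\cdots\otimes A_k$ is surjective and \eqref{eq:restrict} imposes $r^k$ independent affine-linear conditions on $T$. By (F1),
\[
\dim Z\le r\sum_i n_i+\dim V-r^k.
\]
The projection $Z\to V$ has image $\cC_r$. Equation \eqref{eq:restrict} is preserved when each $A_i$ is replaced by $D_iA_i$, where the $D_i$ are diagonal matrices with $D_1\cdots D_k=\Id$. Different choices of the $D_i$ give different tuples, so every nonempty fiber of the projection has dimension at least $(k-1)r$. By (F1) again,
\[
\dim\cC_r\le\dim V-r\Bigl(r^{k-1}-\sum_i n_i+(k-1)\Bigr)<\dim V.\qedhere
\]
\end{proof}

\section{Lower bound on generic subrank}\label{sec:lower}

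A \emph{family of type $(m_1,\dots,m_k)$} is a tuple $x=(x_{i,s})$ of tensors $x_{i,s}\in(K^r)^{\otimes(k-1)}$, indexed by $i\in[k]$ and $s\in[m_i]$. We allow $m_i=0$. For $W\in(K^r)^{\otimes k}$ we write $W\perp x$ if, for all $i$ and $s$, every $i$-slice of $W$ is orthogonal to $x_{i,s}$.

\begin{lemma}\label{lem:criterion}
Let $1\le r\le\min_i n_i$. Suppose that there is a family $x$ of type $(n_1-r,\dots,n_k-r)$ such that no nonzero $W\in\cL$ satisfies $W\perp x$. Then $\cC_r$ contains a nonempty open subset of $V$.
\end{lemma}

\begin{proof}
Let $X\subseteq V$ be the affine space of tensors that agree with $I_r$ on the corner $[r]^k$. The map
\[
\psi:\GL_{n_1}\times\cdots\times\GL_{n_k}\times X\to V,\qquad(g_1,\dots,g_k,T)\mapsto(g_1\otimes\cdots\otimes g_k)\,T
\]
takes its values in $\cC_r$. Choose $T\in X$ whose $(r+s)$th $i$-slice, restricted to $[r]^{k-1}$, equals $x_{i,s}$ for all $i$ and $s$. This is possible because these requirements concern disjoint sets of entries outside the corner. By (F2) it suffices to show that the differential of $\psi$ at $(\Id,\dots,\Id,T)$ is surjective.

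Let $W\in V$ be orthogonal to the image of the differential. Varying $T$ in $X$ shows that this image contains every tensor that vanishes on the corner. Hence $W$ is supported on the corner, and we regard it as an element of $(K^r)^{\otimes k}$.

Varying the $(a,b)$ entry of $g_i$ shows that the image contains the tensor whose $a$th $i$-slice is the $b$th $i$-slice of $T$, and whose other $i$-slices are zero. Hence, for all $i\in[k]$, $a\in[r]$ and $b\in[n_i]$, the $a$th $i$-slice of $W$ is orthogonal to the $b$th $i$-slice of $T$ restricted to $[r]^{k-1}$.

For $b\le r$ this restricted slice is $e_b^{\otimes(k-1)}$. So $W$ vanishes at every tuple $(b,\dots,b,a,b,\dots,b)$, which means that $W\in\cL$. The conditions for $b>r$ say that $W\perp x$. Therefore $W=0$.
\end{proof}

The next lemma provides the family $x$. It is a union bound, with codimension in the role of probability.

\begin{lemma}\label{lem:union}
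Let $\cM\subseteq(K^r)^{\otimes k}$ be a linear subspace and let $m_1,\dots,m_k\ge0$ be integers. Suppose that, for every $(\rho_1,\dots,\rho_k)\in[r]^k$, the tensors in $\cM$ with this rank vector form a set of dimension at most $\sum_i m_i\rho_i$. Then there is a family $x$ of type $(m_1,\dots,m_k)$ such that no nonzero $W\in\cM$ satisfies $W\perp x$.
\end{lemma}

\begin{proof}
Let $D$ be the dimension of the vector space of all families of this type. Fix a rank vector $(\rho_1,\dots,\rho_k)\in[r]^k$ and put $d=\sum_i m_i\rho_i$. The points $[W]\in\mathbb P(\cM)$ with this rank vector form a locally closed set of dimension at most $d-1$. For each of them, $W\perp x$ imposes $\rho_i$ independent linear conditions on each $x_{i,s}$, and so defines a space of families of dimension $D-d$.

By (F1), the pairs $([W],x)$ with this rank vector and with $W\perp x$ form a variety of dimension at most $D-1$. Its projection to the space of families is therefore not dense. There are finitely many rank vectors, so some family lies in none of these projections.
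\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $m_i=n_i-r\ge0$. By \eqref{eq:N}, the hypothesis $r^{k-1}\le\sum_i n_i-(k-1)$ is equivalent to $N\le\sum_i m_i$. Given a rank vector $(\rho_1,\dots,\rho_k)$, apply Theorem~\ref{thm:count} in a direction where $\rho_i$ is smallest. The tensors in $\cL$ with this rank vector then form a set of dimension at most
\[
N\min_i\rho_i\le\sum_i m_i\rho_i.
\]
So Lemma~\ref{lem:union}, with $\cM=\cL$, supplies the family required by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\ge1$ be the stated minimum. By Theorem~\ref{thm:lower}, $\cC_q$ contains a nonempty open set $U$. The set $\cC_{q+1}$ is empty if $q=\min_i n_i$, and otherwise it is not dense, by Theorem~\ref{thm:upper}. As $V$ is irreducible, the open set $U\setminus\overline{\cC_{q+1}}$ is nonempty, and all its elements have subrank $q$.
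\end{proof}

\begin{remark}
Over an arbitrary infinite field $F$, one can take the generic subrank to be the largest $r$ for which the tensors of subrank at least $r$ are Zariski-dense, as in \cite{PSS}. The formula holds in this sense too. Take $K=\overline F$. The $F$-points are dense in the domain of $\psi$, so their images are dense in $V$ when $r=q$, and these images have subrank at least $q$ over $F$. Conversely, a dense set of tensors over $F$ is dense in $V$, and extending the field does not lower the subrank.
\end{remark}

\section{Low-rank tensors with prescribed zeros}\label{sec:count}

A matrix of rank $\rho$ is described by $\rho$ of its rows, together with the coefficients that express the other rows in terms of them. We show that in $\cL$ each nonzero coefficient forces one linear equation on the $\rho$ rows, so that the coefficients add nothing to the dimension.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
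We may assume that $\Omega\neq\emptyset$ and, by symmetry, that $i=1$. View $W\in\cL$ as a matrix with rows $W_1,\dots,W_r$ and with columns indexed by $[r]^{k-1}$. To each ordered pair $(a,c)$ of distinct elements of $[r]$ we assign a column $\gamma=\gamma(a,c)$ such that
\begin{equation}\label{eq:column}
(a,\gamma)\in\Omega\qquad\text{and}\qquad(c,\gamma)\notin\Omega.
\end{equation}
For $k\ge4$ take $\gamma=(a,c,\dots,c)$. For $k=3$ take $\gamma=(b,c)$, where $b$ is the cyclic successor of $a$ in $[r]\setminus\{c\}$. Here $b\ne a$, because $\Omega\neq\emptyset$ forces $r\ge3$. In both cases different pairs receive different columns.

If $W$ has rank $\rho$, then there is a set $B$ of $\rho$ row indices such that
\[
W_c=\sum_{a\in B}\lambda_{ac}W_a\qquad\text{for all }c\notin B.
\]
Let $E$ be the set of pairs $(a,c)$ with $\lambda_{ac}\ne0$. There are finitely many possibilities for $B$ and $E$, so we may fix both. Then $W$ is a polynomial function of $\lambda\in(K\setminus\{0\})^E$ and of the vector $w\in K^{\rho N}$ that lists the entries $W_{a,\gamma}$ with $a\in B$ and $(a,\gamma)\in\Omega$.

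Fix $\lambda$. For $(a,c)\in E$ and $\gamma=\gamma(a,c)$, the second half of \eqref{eq:column} gives
\[
0=W_{c,\gamma}=\sum_{a'\in B}\lambda_{a'c}W_{a',\gamma}.
\]
This is a linear equation in $w$. It is nontrivial, since $W_{a,\gamma}$ is a coordinate of $w$ by the first half of \eqref{eq:column}, and its coefficient $\lambda_{ac}$ is nonzero. The $|E|$ equations obtained in this way involve different columns, so they are independent. By (F1), the pairs $(\lambda,w)$ that satisfy them form a variety of dimension at most
\[
|E|+(\rho N-|E|)=\rho N.
\]
Every $W$ with the given $B$ and $E$ lies in the image of this variety.
\end{proof}

\section{Application: Tensor space decompositions}\label{sec:decomp}

For a subspace $\cX\subseteq(K^r)^{\otimes(k-1)}$, let $\cX[i]\subseteq(K^r)^{\otimes k}$ be the space of tensors all of whose $i$-slices lie in $\cX$. The decomposition theorems \cite[Theorems~1.7 and~1.8]{DMZ} are the case $k=r=n$, $m=n^{n-2}$ of the following statement.

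\begin{theorem}\label{thm:decomp}
Let $k\ge3$, $r\ge2$ and $m$ be integers with $r^{k-1}/k\le m\le r^{k-1}$. Then there are $m$-dimensional subspaces $\cX_i\subseteq(K^r)^{\otimes(k-1)}$ with $\cX_1[1]+\cdots+\cX_k[k]=(K^r)^{\otimes k}$.
\end{theorem}

\begin{proof}
A tensor with rank vector $(\rho_1,\dots,\rho_k)\in[r]^k$ lies in $U_1\otimes\cdots\otimes U_k$ for some subspaces $U_i\subseteq K^r$ of dimension $\rho_i$. Such tensors therefore form a set of dimension at most
\[
\prod_i\rho_i+\sum_i\rho_i(r-\rho_i)
\le\sum_i\rho_i\Bigl(\frac{\rho_i^{k-1}}{k}+r-\rho_i\Bigr)
\le\sum_i\rho_i\,\frac{r^{k-1}}{k}
\le\sum_i m\rho_i.
\]
The first inequality is AM--GM. The second holds because $r^{k-1}-\rho_i^{k-1}=(r-\rho_i)\sum_{j=0}^{k-2}r^j\rho_i^{k-2-j}$, where the sum has $k-1$ positive integer terms and the last of them is at least $2$.

Lemma~\ref{lem:union}, with $\cM=(K^r)^{\otimes k}$, now gives a family $x$ of type $(m,\dots,m)$ such that $W\perp x$ only for $W=0$. Let $\cX_i$ be an $m$-dimensional space containing $x_{i,1},\dots,x_{i,m}$. A tensor $W$ orthogonal to $\sum_i\cX_i[i]$ satisfies $W\perp x$, and so it is zero.
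\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item It is asked in \cite{DMZ} which formats and which dimensions $\dim\cX_i$ admit a direct sum decomposition of tensor space into spaces $\cX_i[i]$. The condition in Lemma~\ref{lem:union} is sufficient but not necessary. For $k=3$ and $r\ge2$, the trivial decomposition has type $(0,0,r^2)$, while the tensors with rank vector $(r,r,1)$ form a set of dimension $r^2+r-1$. Can the count be refined to an exact criterion?
\item Biaggi, Draisma, de Nooij and van Santen \cite[Remark~3.7]{BDNS} ask whether their upper bound on the generic symmetric subrank of cubic forms is exact. Does a symmetric version of Theorem~\ref{thm:count} decide this, in every degree?
\end{itemize}

\end{document}
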